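# Dirac structures of omni-Lie algebroids in every degree and rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Sheng showed that reducible Dirac structures of the omni-Lie algebroid $DE\oplus JE$ correspond to projective Lie algebroids. We classify all Dirac structures of $DE\oplus J_nE$, for every $n\ge1$ and every vector bundle $E$, with no reducibility or graph hypothesis. We also show that reducibility is automatic exactly when $\operatorname{rank}E\ge2$ or $n>\dim M$. For $n=1$ and rank at least two this is a dimension count. In higher degree it can fail for non-involutive Lagrangian subbundles, and our proof uses the representation theory of the isotropy algebras.

## 1. Introduction

Let $M$ be a connected manifold of dimension $d$, let $E\to M$ be a real vector bundle of rank $r\ge1$, and put $\Lambda^k=\wedge^kT^*M$. Let $DE$ be the gauge algebroid of $E$. Let $J_nE$ be the $n$-th skew-symmetric jet bundle, an extension of $\Lambda^{n-1}\otimes E$ by $\Lambda^n\otimes E$. For $n\geq 1$, the *$n$-omni-Lie algebroid* [BVZ] is $\mathcal E_n=DE\oplus J_nE$, with the $J_{n-1}E$-valued pairing and the Leibniz bracket
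$$(\Delta+\mu,\Delta'+\mu')=\iota_\Delta\mu'+\iota_{\Delta'}\mu,\qquad \{\Delta+\mu,\Delta'+\mu'\}=[\Delta,\Delta']+\mathcal L_\Delta\mu'-\iota_{\Delta'}\mathbf d\mu .$$
For $n=1$ this is the omni-Lie algebroid of Chen and Liu [CL].

A *Dirac structure* is a subbundle $L\subset\mathcal E_n$ that is closed under the bracket and *Lagrangian*, meaning $L_m=L_m^\perp$ for all $m\in M$. This fibrewise convention is that of [CLS, Z]. We do not use the weaker sectionwise formulation in [BVZ, Remark 3.2]. A Dirac structure is a Lie algebroid, represented on $E$ through its projection to $DE$.

There is a natural surjection
$$b:\mathcal E_n\to\mathcal T_n:=TM\oplus(\Lambda^{n-1}\otimes E).$$
A subbundle $L$ is *reducible* if $b(L)$ has constant rank.

**Previous results.**

- For $n=1$, Chen, Liu and Sheng [CLS] proved that $L\mapsto b(L)$ is a bijection from reducible Dirac structures to Lie algebroids $A\subset TM\oplus E$ anchored by the projection. They also showed that reducibility is automatic if $r\ge2$. Related results on linear Dirac structures [J, LB] concern degree one and have constant rank built in.
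- For $n=r=1$, Vitagliano [V] described arbitrary Dirac structures through their characteristic foliations and the induced structures on the leaves.
- For $n\ge2$, Bi, Vitagliano and Zhang [BVZ] asked which geometries these subbundles encode, and answered the question for graphs over $DE$ or over $J_nE$. The former correspond to $E$-valued $n$-forms. For $1<n\le d$, the only graph over $J_nE$ is $J_nE$ itself.
- Lang and Sheng [LS] identified $\mathcal E_n$ as a linearization of $TE^*\oplus\wedge^nT^*E^*$. Zambon [Z] classified the regular Dirac structures of $TM\oplus\Lambda^n$.

**New results.** Theorem A determines exactly when reducibility is automatic. Theorem B extends the correspondence of [CLS] to all $n$, allowing singular orbit foliations. Theorem C removes reducibility for line bundles, including the case $n=1$ excluded in [CLS]. Together they classify all Dirac structures of all $\mathcal E_n$. I know of no earlier classification beyond graphs for $n\ge2$.

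## 2. Notation and statements

### Formulas

We use the following description from [BVZ, §2]. Sections of $J_kE$ are pairs $(\eta,\lambda)\in\Omega^k(M,E)\oplus\Omega^{k-1}(M,E)$. For a function $f$ and a derivation $\Delta$ with symbol $X$,
$$f(\eta,\lambda)=(f\eta-df\wedge\lambda,f\lambda),\qquad \mathbf d(\eta,\lambda)=(0,\eta),$$
$$\iota_\Delta(\eta,\lambda)=(\iota_X\eta+\mathcal L_\Delta\lambda,-\iota_X\lambda),\qquad \mathcal L_\Delta(\eta,\lambda)=(\mathcal L_\Delta\eta,\mathcal L_\Delta\lambda).$$

For $y=\Delta+(\eta,\lambda)$ we write $a=by=(X,\lambda)$, and similarly with primes. The section $b\{y,y'\}$ depends only on $y$ and $a'$:
$$y\bullet a':=b\{y,y'\}=\big([X,X'],\ \mathcal L_\Delta\lambda'+\iota_{X'}\eta\big).\tag{1}$$
The Leibniz identity gives
$$\{y,y'\}\bullet a''=y\bullet(y'\bullet a'')-y'\bullet(y\bullet a'').\tag{2}$$

Fix a connection $\nabla$ on $E$. Write $\Delta=\nabla_X+\Phi$ and $\alpha=\eta+d^\nabla\lambda$. This identifies the vector bundle $\mathcal E_n$ with $\mathcal T_n\oplus K$, where
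$$K=\ker b=W\otimes E,\qquad W=E^*\oplus\Lambda^n.$$
We write $y=(a,h)$ with $h=(\Phi,\alpha)$, and sometimes $\Phi=\Phi_y$. Put
$$h(a')=\Phi\lambda'+\iota_{X'}\alpha,\qquad \langle a,a'\rangle=\iota_X\lambda'+\iota_{X'}\lambda,$$
$$[a,a']_\nabla=\big([X,X'],\ \mathcal L_{\nabla_X}\lambda'-\iota_{X'}d^\nabla\lambda\big).$$
Split $J_{n-1}E$ in the same way. Cartan's formula gives
$$(y,y')=\big(h(a')+h'(a),\,-\langle a,a'\rangle\big),\tag{3}$$
$$y\bullet a'=[a,a']_\nabla+h(a'),\qquad [a,a']_\nabla+[a',a]_\nabla=d^\nabla\langle a,a'\rangle.\tag{4}$$

### Pointwise invariants

Let $A\subset(\mathcal T_n)_m$ be a subspace isotropic for $\langle\,,\rangle$. Let $S\subset T_mM$ be its projection, and put
$$N=T_mM/S,\qquad c=\dim N,\qquad U=\wedge^{n-1}N,\qquad \mathfrak g=\ker(A\to S).$$
Isotropy gives $\mathfrak g\subset\operatorname{Hom}(U,E_m)$. Let $\epsilon:\mathfrak g\otimes U\to E_m$ be evaluation, and put
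$$R=\ker\epsilon,\qquad F=\operatorname{im}\epsilon,\qquad q=\dim F.$$
We will use the *gap condition*
$$c=0\quad\text{or}\quad c+q\ge n.\tag{G}$$
Given a bilinear map $\mathfrak g\times F\to E_m$, written $x\cdot v$, set
$$\mathfrak g^+=\Big\{\phi\in\operatorname{Hom}(U,F):\ \sum_i x_i\cdot\phi(u_i)=0\ \text{ for all }\ \sum_i x_i\otimes u_i\in R\Big\}.$$

### Projective Lie algebroids

A *singular projective Lie algebroid* is a finitely generated isotropic submodule $\mathcal A\subset\Gamma(\mathcal T_n)$ with a Lie bracket such that $[a,a']$ has vector part $[X,X']$ and $[a,fa']=f[a,a']+X(f)a'$. If $\mathcal A=\Gamma(A)$ for a subbundle $A$, we call $A$ a *projective Lie algebroid*. For $n=1$ this is the notion of [CLS].

Over an orbit $O$ of $A$, the spaces $\mathfrak g_m$ and $N_m$ form vector bundles. They carry the adjoint and Bott representations of $A|_O$, the latter given by $a\cdot\overline Y=\overline{[X,Y]}$. Hence $A|_O$ acts on $\mathfrak g_O\otimes U_O$.

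Call $A$ *admissible* if the following hold.

- **(A1)** Over each orbit, $R$ is an invariant subbundle of $\mathfrak g_O\otimes U_O$. In particular, $F_m\cong(\mathfrak g_m\otimes U_m)/R_m$ is a $\mathfrak g_m$-module.
- **(A2)** The integer $\binom cn-q$ is constant on $M$.
- **(A3)** At every point, (G) holds and $\mathfrak g=\mathfrak g^+$ for this module structure.

These conditions involve only $A$ and its bracket.

**Theorem A.** *All Dirac structures of $\mathcal E_n$ are reducible if and only if $r\ge2$ or $n>d$.*

**Theorem B.** *For all $n$ and $r$, the map $L\mapsto b(L)$, with the quotient bracket, is a bijection from reducible Dirac structures of $\mathcal E_n$ to admissible projective Lie algebroids in $\mathcal T_n$. For $r\ge2$ it therefore classifies all Dirac structures.*

For $n=1$ we have $U=\mathbb R$, $R=0$, $F=\mathfrak g$ and $c-q=d-\operatorname{rank}A$. Admissibility is then automatic, and Theorem B is the main theorem of [CLS].

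For singular $\mathcal A$, call $h\in\Gamma(K)$ a *potential* of $a\in\mathcal A$ if
$$[a,a']=[a,a']_\nabla+h(a')\qquad\text{for all }a'\in\mathcal A.$$
Let $\mathcal A^0$ be the module of potentials of $0$, and $\mathcal A^0(m)$ its space of values at $m$. Let $I_m$ be the ideal of functions vanishing at $m$. Define $c$ and $q$ from the subspace $\{a(m):a\in\mathcal A\}$, and put $k=c+q$.

**Theorem C.** *Let $r=1$. The map $L\mapsto b(\Gamma(L))$ is a bijection from all Dirac structures of $\mathcal E_n$ to the singular projective Lie algebroids satisfying:*

- **(S1)** *Every $a\in\mathcal A$ has a potential.*
- **(S2)** *If $a$ and one of its potentials both vanish at $m$, then $a\in I_m\mathcal A$.*
- **(S3)** *Condition (G) holds everywhere, and the following two numbers are equal and independent of $m$:*
$$\dim(\mathcal A/I_m\mathcal A)+\dim\mathcal A^0(m)=d+1-k+\tbinom kn .$$

For $n=1$, (S3) says just that the left side equals $d+1$. The proof of Theorem C is more elementary than the other two.

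## 3. Linear algebra

We work at one point, with $A$ isotropic. Define
$$P:W\to\operatorname{Hom}(A,\Lambda^{n-1}),\qquad P(\xi,\beta)(X,\lambda)=\xi\circ\lambda+\iota_X\beta,$$
and put $A^\circ=\ker P$. We write $w(a)$ for this expression for any $w\in W$ and $a\in\mathcal T_n$.

**Lemma 1.**

(a) *A linear map $\sigma:A\to\Lambda^{n-1}$ lies in $\operatorname{im}P$ if and only if*

1. *$\iota_X\sigma(a)=0$ for all $a=(X,\lambda)\in A$, and*
2. *the functional $x\otimes u\mapsto\sigma(x)(u)$ on $\mathfrak g\otimes U$ vanishes on $R$.*

*The same criterion describes $\operatorname{im}(P\otimes1_E)$.*

(b) *There is an exact sequence $0\to\wedge^nN^*\to A^\circ\to\operatorname{Ann}F\to0$. In particular, $\dim A^\circ=\binom cn+r-q$.*

Polarizing condition 1 gives $\sigma(\mathfrak g)\subset U^*$, so condition 2 makes sense.

*Proof.* We first recall an extension fact (compare [Z, §3]). If $\tau:S\to\Lambda^{n-1}$ is linear and $\iota_X\tau(X)=0$, then $\tau(X)=\iota_X\beta$ for some $\beta\in\Lambda^n$.

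To see this, choose a complement of $S$, a basis $e_i$ of $S$ and dual covectors $e^i$. Let $\tau_p$ be the component of $\tau$ with $p$ factors from $S^*$. Since $\iota_X\tau_p(e_i)=-\iota_{e_i}\tau_p(X)$, we have
$$\iota_X\sum_ie^i\wedge\tau_p(e_i)=(p+1)\tau_p(X).$$
Divide by $p+1$ and sum over $p$.

(a) Necessity is clear. Conversely, by condition 2 the functional equals $\xi\circ\epsilon$ for some $\xi\in E^*$. Then $\sigma-P(\xi,0)$ descends to $S$ and satisfies condition 1, so the extension fact applies. The $E$-valued statement follows componentwise.

(b) We have $(0,\beta)\in A^\circ$ exactly when $\beta\in\wedge^nN^*$. If $(\xi,\beta)\in A^\circ$, then $\xi(F)=0$. If $\xi(F)=0$, then $P(\xi,0)$ descends to $S$, and the extension fact gives $\beta$ with $(\xi,\beta)\in A^\circ$. ∎

**Lemma 2.** *Assume (G). If $a'\in\mathcal T_n$ satisfies $\langle a',A\rangle=0$ and $w(a')=0$ for all $w\in A^\circ$, then $a'\in A+\operatorname{Hom}(U,F)$.*

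*Proof.* We first show $X'\in S$. This is trivial if $c=0$. If $c\ge n$, it follows from $\wedge^nN^*\subset A^\circ$. Otherwise (G) gives $\mathfrak g\ne0$, so $c=n-1\ge1$. A nonzero $x\in\mathfrak g$ is then an $E$-valued top form on $N$, and $\iota_{X'}x=0$ gives $X'\in S$.

Subtracting an element of $A$, we may assume $X'=0$. Then $\langle a',A\rangle=0$ gives $\lambda'\in\operatorname{Hom}(U,E)$. By Lemma 1(b), $\lambda'$ takes values in $F$. ∎

Now let $L\subset\mathcal E_n$ be an isotropic subspace with $b(L)=A$. By (3), $L^\perp\cap K=A^\circ\otimes E$, and this space contains $L\cap K$. By Lemma 1(b), $\Phi_y|_F$ therefore depends only on $by$, for $y\in L$. So we can define
$$x\cdot v=\Phi_yv\qquad(x\in\mathfrak g,\ v\in F,\ y\in L,\ by=x).\tag{5}$$

**Proposition 3.** *$L$ is Lagrangian if and only if $L\cap K=A^\circ\otimes E$, condition (G) holds, and $\mathfrak g=\mathfrak g^+$ for the product (5).*

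*Proof.* The first condition is necessary, so assume it.

Let $\phi\in\operatorname{Hom}(U,F)$. By (3), $\phi\in b(L^\perp)$ if and only if the map $by\mapsto\Phi_y\phi$ on $A$ lies in $\operatorname{im}(P\otimes1)$. This map satisfies condition 1 of Lemma 1, and condition 2 says that $\phi\in\mathfrak g^+$. Thus
$$b(L^\perp)\cap\operatorname{Hom}(U,F)=\mathfrak g^+ .$$
So $L=L^\perp$ implies $\mathfrak g=\mathfrak g^+$. Conversely, if (G) holds and $\mathfrak g=\mathfrak g^+$, then Lemma 2 gives $b(L^\perp)=A$. Since $L^\perp\cap K\subset L$, we get $L^\perp=L$.

It remains to show that (G) is necessary. If it fails, then $1\le c<n$ and $\mathfrak g=0$. By the extension fact and Lemma 1(b), there is $\nu\in\Lambda^n\otimes E$ with
$$A=\{(X,\iota_X\nu):X\in S\},\qquad A^\circ=\{(\xi,-\xi\circ\nu):\xi\in E^*\}.$$
Take $X'\notin S$ and $a'=(X',\iota_{X'}\nu)$. Then $\langle a',A\rangle=0$ and $A^\circ$ annihilates $a'$. Hence $\sigma(a)=h(a')$, for $(a,h)\in L$, is well defined on $A$. Since $h(a)=0$,
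$$\iota_X\sigma(a)=\Phi\langle a,a'\rangle-\iota_{X'}h(a)=0 .$$
By Lemma 1, $\sigma=-h'|_A$ for some $h'\in K$. Then $(a',h')\in L^\perp\setminus L$. ∎

**Corollary 4.** *Let $r=1$ and $k=c+q$. Then $L$ is Lagrangian if and only if (G) holds and $\dim L=d+1-k+\binom kn$.*

This is essentially the dimension formula of [Z, §3], applied to $DE$.

*Proof.* Since $q\in\{0,1\}$,
$$\dim L\le(d-c)+q\tbinom c{n-1}+\tbinom cn+1-q=d+1-k+\tbinom kn .$$
Equality holds exactly when $\mathfrak g=\operatorname{Hom}(U,F)$ and $L\cap K=A^\circ\otimes E$. Every nonzero $x\in\mathfrak g$ has image $F$, and isotropy gives $x\cdot x(u)=0$. So the product (5) vanishes and $\mathfrak g^+=\operatorname{Hom}(U,F)$. Apply Proposition 3. ∎

## 4. Automatic reducibility

In the next two lemmas, all Lie algebras and modules are finite-dimensional. The first is a special case of a theorem of Brešar and Zhao [BZ] on commuting maps. We include a short proof.

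**Lemma 5.** *Let $\mathfrak s$ be complex semisimple and let $V$ be a module without nonzero invariants. Every linear map $\psi:\mathfrak s\to V$ with $x\cdot\psi(x)=0$ for all $x$ is equivariant.*

*Proof.* Such maps satisfy $x\cdot\psi(x')=-x'\cdot\psi(x)$ and form a submodule of $\operatorname{Hom}(\mathfrak s,V)$. It suffices to show that this submodule has no nonzero weight for a Cartan subalgebra $\mathfrak t$.

Let $\psi$ have weight $\chi\neq0$. For $t\in\mathfrak t$ we get $0=t\cdot\psi(t)=\chi(t)\psi(t)$, so $\psi|_{\mathfrak t}=0$. Then $t\cdot\psi(x)=-x\cdot\psi(t)=0$, so $\psi$ takes values in the zero weight space. Thus $\psi$ vanishes on every root space except possibly $\mathfrak s_{-\chi}=\mathbb Ce$.

For $x$ in $\mathfrak t$ or in another root space, $x\cdot\psi(e)=-e\cdot\psi(x)=0$. Also $e\cdot\psi(e)=0$. So $\psi(e)$ is invariant, and $\psi=0$. ∎

**Lemma 6.** *Let $\mathfrak l$ be a real Lie algebra, let $U$ and $V\ne0$ be modules, and let $\epsilon:\mathfrak l\otimes U\to V$ be a surjective module map with $x\cdot\epsilon(x\otimes u)=0$ for all $x,u$. Let $\rho$ be a linear functional on $\ker\epsilon$. Suppose that for each $v\in V$ there is $\phi_v\in\operatorname{Hom}(U,V)$ with*
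$$\sum_ix_i\cdot\phi_v(u_i)=\rho(z)\,v\qquad\text{for all }z=\sum_ix_i\otimes u_i\in\ker\epsilon.\tag{6}$$
*Then $\rho=0$.*

*Proof.* Put $\psi_u(x)=\epsilon(x\otimes u)$, so that
$$x\cdot\psi_u(x')=-x'\cdot\psi_u(x).\tag{7}$$
All hypotheses survive complexification, so we work over $\mathbb C$. Suppose $\rho\ne0$. Then (6) gives $V=\mathfrak l\cdot V$.

*Step 1: a semisimple quotient.* Let $V_1$ be a simple quotient of $V$. It is nontrivial, since $V_1=\mathfrak l\cdot V_1$. Let $I$ be the kernel of the action on $V_1$. Then $\mathfrak s=\mathfrak l/I$ has a faithful irreducible representation, so it is reductive and its centre acts by scalars.

Suppose some $x_0\in\mathfrak l$ acts as the identity on $V_1$. Computing in $V_1$, we get $\psi_u(x_0)=x_0\cdot\psi_u(x_0)=0$, and then $\psi_u(x)=-x\cdot\psi_u(x_0)=0$ for all $x,u$. This contradicts surjectivity. So $\mathfrak s$ is semisimple.

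*Step 2: passing to $\mathfrak s$.* Consider the quotient module $V'=V/\epsilon(I\otimes U)$. By (7), $I$ acts trivially on $V'$. Also by (7), the image of $\psi_u(I)$ in $V_1$ consists of invariants, hence is zero. So $V'$ surjects onto $V_1$ and is nonzero. Since $V'=\mathfrak s\cdot V'$, complete reducibility shows that $V'$ has no nonzero invariants.

The kernel $\overline R$ of the induced map $\mathfrak s\otimes U\to V'$ is the image of $\ker\epsilon$. Projecting (6) to $V'$ shows that $\rho$ descends to a nonzero functional on $\overline R$.

*Step 3: the contradiction.* By Lemma 5, each induced map $\psi_u:\mathfrak s\to V'$ is equivariant. Hence $\overline R$ is invariant under the action of $\mathfrak s$ on the first tensor factor alone. By Schur's lemma, $\overline R=\bigoplus_j\mathfrak s_j\otimes U_j$, where the $\mathfrak s_j$ are the simple ideals and the $U_j$ are subspaces of $U$.

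Each $\mathfrak s_j$ is spanned by nilpotent elements. So $\rho(x\otimes u)\ne0$ for some $x\otimes u\in\overline R$ with $x$ nilpotent. By (6), $x$ acts surjectively on $V'\neq0$. But $x$ acts nilpotently, a contradiction. ∎

### Proof of Theorem A

**The case $r\ge2$.** Let $L$ be a Dirac structure. The bundle map
$$\Theta:\mathcal E_n\to\operatorname{Hom}(L,J_{n-1}E),\qquad y'\mapsto(y',\cdot)|_L,$$
has kernel $L$, so its image is a subbundle. Put
$$Z_m=\{\sigma\in\operatorname{Hom}(L_m,\Lambda^{n-1}_m):\ (\sigma\otimes e,0)\in\operatorname{im}\Theta_m\text{ for all }e\in E_m\}.$$
These are the kernels of a bundle map into $\operatorname{Hom}(E,\operatorname{coker}\Theta)$, so $\dim Z_m$ is upper semicontinuous.

The bundle map $\widetilde P:W\to\operatorname{Hom}(L,\Lambda^{n-1})$, $\widetilde P(w)(y)=w(by)$, has lower semicontinuous rank. By (3), $\operatorname{im}\widetilde P_m\subset Z_m$. We claim that
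$$Z_m=\operatorname{im}\widetilde P_m\qquad\text{for all }m.\tag{8}$$
Granting this, $\widetilde P$ has constant rank. Its kernel at $m$ is $A^\circ$, where $A=b(L_m)$. So $\dim A=\operatorname{rank}L-r\dim A^\circ$ is constant, as required.

To prove (8), fix $m$ and $\sigma\in Z_m$. For each $e\in E_m$ choose $(a_e,h_e)$, linearly in $e$, with $\langle a_e,A\rangle=0$ and
$$\sigma(y)\otimes e=h_e(a)+h(a_e)\qquad\text{for all }y=(a,h)\in L_m.$$
Taking $y=w\otimes e'$ with $w\in A^\circ$ gives
$$\sigma(w\otimes e')\otimes e=w(a_e)\otimes e'.$$
For $e\neq0$ we can choose $e'$ independent of $e$, because $r\ge2$. Hence $w(a_e)=0$. It follows that $\sigma$ vanishes on $A^\circ\otimes E=L_m\cap K$, so $\sigma$ descends to $A$.

By Proposition 3, Lemma 2 applies to $a_e$. After subtracting an element of $L_m$ from $(a_e,h_e)$, we may assume $a_e=\phi_e\in\operatorname{Hom}(U,F)$. Then
$$\sigma(y)\otimes e=h_e(a)+\Phi_y\phi_e.\tag{9}$$
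Both terms on the right are annihilated by $\iota_X$. So $\sigma$ satisfies condition 1 of Lemma 1.

Condition 2 is where involutivity enters. Let $\mathfrak l$ be the isotropy Lie algebra of $L$ at $m$. It acts on $E_m$ by $y\mapsto\Phi_y$, and on $U$ through the Bott representation. Define
$$\tilde\epsilon:\mathfrak l\otimes U\to E_m,\qquad \tilde\epsilon(y\otimes u)=\epsilon(by\otimes u).$$
Evaluating (1) at $m$, for sections with $X(m)=X'(m)=0$, gives
$$\tilde\epsilon([y,y']\otimes u)=\Phi_y\tilde\epsilon(y'\otimes u)-\tilde\epsilon(y'\otimes y\cdot u).$$
So $\tilde\epsilon$ is a module map, and its image $F$ is a submodule. Isotropy gives $\Phi_y\tilde\epsilon(y\otimes u)=0$.

For $z=\sum y_i\otimes u_i\in\ker\tilde\epsilon$, put $\rho(z)=\sum\sigma(y_i)(u_i)$. The term $h_e$ in (9) contributes nothing on $\ker\tilde\epsilon$, so
$$\rho(z)\,e=\sum_i\Phi_{y_i}\phi_e(u_i)\in F .$$
If $F\ne E_m$, choosing $e\notin F$ gives $\rho=0$. If $F=E_m$, Lemma 6 gives $\rho=0$. Since $\ker\tilde\epsilon$ surjects onto $R$, condition 2 holds. Lemma 1 now proves (8).

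**The case $r=1$, $n>d$.** We may assume $d\ge1$. By Corollary 4, each point is of one of two types:

- $q=c=0$, with $\dim A=d$ and $\dim L_m=d+1$;
- $q=1$ and $c=d=n-1$, with $\dim A=\dim L_m=1$.

The rank of $L$ is constant, so only one type occurs and $L$ is reducible.

**The case $r=1$, $n\le d$.** Here $J_nE=\wedge^n(DE)^*\otimes E$. Choose a vector field $Y$ that vanishes somewhere but not everywhere. The derivation $\Delta=1_E+\nabla_Y$ is nowhere zero. Put
$$L=\mathbb R\Delta\oplus\{\mu\in J_nE:\iota_\Delta\mu=0\}.$$
This subbundle is Lagrangian because $DE/\mathbb R\Delta$ has rank $d\ge n$. It is involutive because, on its sections,
$$\{f\Delta+\mu,f'\Delta+\mu'\}=[f\Delta,f'\Delta]+\iota_\Delta(f\,\mathbf d\mu'-f'\,\mathbf d\mu).$$
Finally, $b(L_m)=0$ exactly where $Y$ vanishes. So $L$ is not reducible. ∎

## 5. The correspondences

We adapt the lift constructed in [CLS]. Let $\mathcal A$ be a singular projective Lie algebroid. By (4), isotropy and the Leibniz rules,
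$$\Omega(a,a')=[a,a']-[a,a']_\nabla$$
is skew and $C^\infty(M)$-bilinear, with values in $\Omega^{n-1}(M,E)$. Define
$$\widehat{\mathcal A}=\{y\in\Gamma(\mathcal E_n):\ by\in\mathcal A,\ \ y\bullet a'=[by,a']\text{ for all }a'\in\mathcal A\}.$$
Equivalently, $\widehat{\mathcal A}$ consists of the pairs $(a,h)$ with $a\in\mathcal A$ and $h|_{\mathcal A}=\Omega(a,\cdot)$, that is, with $h$ a potential of $a$.

**Lemma 7.** *The set $\widehat{\mathcal A}$ is an isotropic submodule closed under the bracket, and $b:\widehat{\mathcal A}\to\mathcal A$ preserves brackets. If $L$ is a Dirac structure, then $\mathcal A=b(\Gamma(L))$ is a singular projective Lie algebroid under $[by,by']=b\{y,y'\}$, and $\widehat{\mathcal A}=\Gamma(L)$.*

*Proof.* Bilinearity of $\Omega$ shows that $\widehat{\mathcal A}$ is a submodule. Skew-symmetry of $\Omega$ and (3) give isotropy. For $y,y'\in\widehat{\mathcal A}$ we have $b\{y,y'\}=[a,a']$. By (2) and the Jacobi identity, $\{y,y'\}\bullet a''=[[a,a'],a'']$ for all $a''\in\mathcal A$. So $\{y,y'\}\in\widehat{\mathcal A}$.

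On sections of a Dirac structure, $b\{y,y'\}$ is skew and depends on $y'$ only through $by'$. So it descends to $\mathcal A$, which inherits the required identities. The module $\mathcal A$ is isotropic by (3), and finitely generated because $\Gamma(L)$ is. Clearly $\Gamma(L)\subset\widehat{\mathcal A}$. Equality follows because $\widehat{\mathcal A}$ is isotropic and $L=L^\perp$. ∎

In particular, the maps in Theorems B and C are injective. It remains to determine their images.

### Proof of Theorem B

For any projective Lie algebroid $A$, consider the bundle map
$$Q:b^{-1}(A)\to\operatorname{Hom}(A,\Lambda^{n-1}\otimes E),\qquad Q_{(a,h)}=\Omega(a,\cdot)-h|_A .$$
On sections, $Q_y(a')=[a,a']-y\bullet a'$. We need two identities.

First, let $\lambda''$ be the form part of $[a,a']$. Isotropy gives $\iota_{X'}\lambda''=-\iota_{[X,X']}\lambda'$. So by (1),
$$\iota_{X'}Q_y(a')=-\iota_{[X,X']}\lambda'-\iota_{X'}\mathcal L_\Delta\lambda'=-\mathcal L_\Delta(\iota_{X'}\lambda')=0.\tag{10}$$

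Second, for a local section $z=\sum x_i\otimes u_i$ of $\mathfrak g_O\otimes U_O$ over an orbit $O$,
$$\sum_iQ_y(x_i)(u_i)=\epsilon(a\cdot z)-\Delta(\epsilon z).\tag{11}$$
To check this, take $z=x\otimes(\overline Y_1\wedge\dots\wedge\overline Y_{n-1})$ and extend $x$ locally to a section $a'$ of $A$. Since $X'$ vanishes along the orbit, (1) shows that the left side equals
$$\lambda''(Y_1,\dots,Y_{n-1})+\sum_j\lambda'(Y_1,\dots,[X,Y_j],\dots,Y_{n-1})-\Delta\big(\lambda'(Y_1,\dots,Y_{n-1})\big).$$
This is the right side.

*Reductions are admissible.* Let $L$ be a reducible Dirac structure and $A=b(L)$. Then $Q_y=0$ for $y\in\Gamma(L)$. By (11), $\epsilon$ intertwines the representations of $L|_O$ on $\mathfrak g_O\otimes U_O$ and on $E|_O$.

The algebroid $L|_O$ is transitive. A splitting of its anchor gives connections for which $\epsilon$ is parallel. So $\epsilon$ has constant rank on $O$, and its kernel is invariant. This is (A1).

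Since $L\cap K=A^\circ\otimes E$ has constant rank, Lemma 1(b) gives (A2). By (11), the $\mathfrak g_m$-module structure on $F_m$ is the product (5). Proposition 3 gives (A3).

*Admissible algebroids lift.* Let $A$ be admissible. By (A2) and Lemma 1(b), $P$ has constant rank. By (10), each $Q_y$ satisfies condition 1 of Lemma 1. By (A1), any element of $R_m$ extends to a local section $z$ of $R$ along the orbit, and both terms on the right of (11) then vanish. So $Q_y$ satisfies condition 2 as well.

Thus $\operatorname{im}Q\subset\operatorname{im}(P\otimes1)$, while $Q|_K=-P\otimes1$. It follows that $Q$ has constant rank, and that $L=\ker Q$ is a subbundle with
$$b(L)=A,\qquad L\cap K=A^\circ\otimes E,\qquad \Gamma(L)=\widehat{\Gamma(A)}.$$
By Lemma 7, $L$ is isotropic and involutive, and it induces the given bracket on $A$. By (11), the product (5) is the module structure of (A1). So (A3) and Proposition 3 show that $L$ is Lagrangian. ∎

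### Proof of Theorem C

Assume (S1), and put $L_m=\{y(m):y\in\widehat{\mathcal A}\}$. This is an isotropic subspace projecting onto $\{a(m):a\in\mathcal A\}$. The exact sequence $0\to\mathcal A^0\to\widehat{\mathcal A}\to\mathcal A\to0$ yields a surjection
$$\mathcal A/I_m\mathcal A\longrightarrow L_m/\mathcal A^0(m).$$
The class of $a$ is in its kernel exactly when $a$ and one of its potentials vanish at $m$. Hence (S2) is equivalent to
$$\dim L_m=\dim(\mathcal A/I_m\mathcal A)+\dim\mathcal A^0(m)\qquad\text{for all }m.\tag{12}$$

Suppose $\mathcal A$ comes from a Dirac structure $L$. Then $\widehat{\mathcal A}=\Gamma(L)$, which gives (S1). A section of $L$ vanishing at $m$ lies in $I_m\Gamma(L)$, which gives (S2). Then (12) and Corollary 4 give (S3).

Conversely, assume (S1)–(S3). By (12) and Corollary 4, the spaces $L_m$ are Lagrangian and of constant dimension. They are spanned by values of smooth sections, so they form a subbundle $L$.

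Every $y\in\Gamma(L)$ agrees near each point with an element of $\widehat{\mathcal A}$. Since $\mathcal A$ is finitely generated, a partition of unity gives $by\in\mathcal A$. The equation $h|_{\mathcal A}=\Omega(a,\cdot)$ is local, so $y\in\widehat{\mathcal A}$. Thus $\Gamma(L)=\widehat{\mathcal A}$. By Lemma 7, $L$ is a Dirac structure inducing $\mathcal A$. ∎

## 6. Consequences and examples

**Orbits.** By (G), a Dirac structure has no orbit of codimension $1,\dots,n-2$. If all orbits of a projective Lie algebroid have codimension $n-1$ and its isotropy is nonzero, then $R=0$ and it is admissible.

**Top degree.** Let $n=d+1\ge2$. All Dirac structures are reducible, and (A2) makes $q$ constant. So the Dirac structures are $DE$, together with one for each nonzero subbundle $F\subset E$ equipped with a fibrewise Lie bracket on $\Lambda^d\otimes F$. The graphs over $J_nE$ studied in [BVZ] are the case $F=E$.

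**Admissibility depends on the bracket.** Let $2\le n\le d$. Let $\theta$ be a nowhere vanishing $(n-1)$-form, and let $F\subset E$ be a bundle of Lie algebras. Give $A=\theta\otimes F$ the bracket of $F$ and zero anchor. Then $R=\mathfrak g\otimes\ker\theta$, and $\mathfrak g^+$ consists of the maps $U\to F_m$ sending $\ker\theta$ into the centre of $F_m$. So $A$ lifts to a Dirac structure if and only if every $F_m$ has trivial centre.

**Open orbits and point orbits can coexist.** Let $2\le n\le d$ and $E=\wedge^nTM$. Let $t$ be a function with nonempty zero set and with $0$ as a regular value. Put
$$A=\{(tv,\ v\wedge\cdot\,):v\in TM\}\subset\mathcal T_n,$$
with the bracket induced by that of the vector fields $tv$. Where $t\ne0$ we have $c=q=0$. Where $t=0$ we have $c=d$ and $\mathfrak g\cong T_mM$, the map $\epsilon$ is the wedge product, and $q=\binom dn$. So (A2) and (G) hold.

At a zero $m$ of $t$, put $\zeta=dt_m$. An element $x\in\mathfrak g$ acts on $N$ by $w\mapsto-\zeta(w)x$, and on $\mathfrak g$ by the same map plus the scalar $\zeta(x)$. Hence (A1) holds, and $x\cdot p=\zeta(x)p-x\wedge\iota_\zeta p$ for $p\in F$.

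Let $\phi\in\mathfrak g^+$. Since $x\otimes(x\wedge u')\in R$, we have $x\cdot\phi(x\wedge u')=0$. Wedging with $x$ gives $x\wedge\phi(x\wedge u')=0$ when $\zeta(x)\ne0$, hence for all $x$. In a basis this forces
$$\phi(e_I)=\sum_{j\notin I}c_{I,j}\,e_j\wedge e_I.$$
Polarizing in $x$ shows that $c_{I,j}$ is unchanged when one index of $I$ is replaced by an index outside $I\cup\{j\}$. So $c_{I,j}$ depends only on $j$, and $\phi=v\wedge\cdot$ for some $v$. Thus (A3) holds.

The resulting Dirac structure has orbits of dimensions $d$ and $0$. It is not a graph over either summand.

Finally, we show that the rank count used in [CLS] for $n=1$ cannot prove Theorem A.

**Proposition 8.** *For $n=2$, $M=\mathbb R^3$ and $E$ trivial of rank $20$, there is a non-reducible Lagrangian subbundle of $\mathcal E_2$.*

*Proof.* Let $U=\mathbb R^3$ have basis $u_i$ and dual basis $u^i$. Let $H=\mathbb R^2$ have basis $h_1,h_2$, and let $G=\mathbb R^{10}$. Put
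$$V=H\otimes G,\qquad E=E_0\oplus E_1\oplus E_2,\qquad E_0=(H\otimes U)\oplus G,\qquad E_1=E_2=\mathbb R^2 .$$
Both $V$ and $E$ have dimension $20$. On $\operatorname{Hom}(U,E)\oplus\operatorname{Hom}(E,V)$ use the pairing $\Phi\lambda'+\Phi'\lambda$.

Fix a tensor $v_0\in H\otimes G$ of rank two. Define an isotropic subspace $C=C_0\oplus C_1\oplus C_2$, with $C_j$ supported on $E_j$, as follows.

- For $(x,p)\in H\oplus\operatorname{Hom}(U,G)$, the element of $C_0$ has $\lambda(u)=(x\otimes u,pu)$ and $\Phi(s,g)=(1\otimes p)s-x\otimes g$.
- For $j=1,2$ and $x\in E_j$, the element of $C_j$ has $\lambda(u)=u^j(u)x$ and $\Phi(x')=\det(x,x')v_0$.

Both projections $y\mapsto\lambda_y$ and $y\mapsto\Phi_y$ are injective on $C$. Put $z_0=h_1\otimes u_1+h_2\otimes u_2$ and $z=((z_0,0),z_1,z_2)$, with $z_1,z_2\ne0$. The map $C\to V$, $y\mapsto\Phi_yz$, is onto.

*Claim.* Suppose $y'=(\phi,\Psi)$ satisfies $(y',y)(u)=B_u(\Phi_yz)$ for all $y\in C$, where $B:U\to\operatorname{End}V$ is linear. Then each $B_u$ is a scalar. If $B=0$, then $y'\in C$.

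Write $(s_u,g_u)$ for the $E_0$-component of $\phi(u)$. Testing on $(0,p)\in C_0$ gives
$$(1\otimes p)s_u+\Psi(0,pu)=B_u\big((1\otimes p)z_0\big).$$
Taking $u=u_3$ and $p=u^3\otimes g$ shows that $\Psi(0,g)=-x'\otimes g$ for a fixed $x'\in H$. Subtracting an element of $C_0$, we may assume $\Psi|_G=0$ and $g_u=0$ for all $u$. The displayed equation then gives $s_u=(\kappa_u\otimes1)z_0$ and $B_u=\kappa_u\otimes1$, with $\kappa_u\in\operatorname{End}H$. Testing on $(x,0)$ gives $\Psi|_{E_0}=0$.

Testing on $C_j$, with $\phi_j$ the $E_j$-component of $\phi$, gives
$$\det(x,\phi_j(u))v_0+u^j(u)\Psi x=\det(x,z_j)B_uv_0 .$$
For $u\in\ker u^j$ this yields $(\kappa_u\otimes1)v_0\in\mathbb Rv_0$, so $\kappa_u$ is a scalar. The two planes $\ker u^j$ span $U$, so every $B_u$ is a scalar. If $B=0$, then $s_u=0$, and the last equation shows that $(\phi_j,\Psi|_{E_j})\in C_j$. This proves the claim. In particular, $C$ is Lagrangian.

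Let $C'=\{y\in C:\Phi_yz=0\}$, and let $C''$ be a complement. Choose $\zeta\in E^*$ with $\zeta(z)=1$, and put $\gamma_t=1+(t-1)\zeta\otimes z$. The subspaces
$$C(t)=\{(\gamma_t\lambda,\Phi):(\lambda,\Phi)\in C'\}\oplus\{(t\gamma_t\lambda,\ t\Phi\gamma_0+\zeta\otimes\Phi z):(\lambda,\Phi)\in C''\}$$
have constant dimension and depend smoothly on $t$. For $t\ne0$, $C(t)$ is the image of $C$ under the isometry $(\lambda,\Phi)\mapsto(\gamma_t\lambda,\Phi\gamma_t^{-1})$, so it is Lagrangian.

The space $C(0)$ is isotropic by continuity, and it contains $(0,\zeta\otimes V)$. Let $y'=(\phi,\Psi)$ be orthogonal to it. Then $\zeta\phi=0$. Subtracting $(0,\zeta\otimes\Psi z)$, we may assume $\Psi z=0$. Now $y'$ is orthogonal to $C'$, so the claim applies. It gives $\theta\in U^*$ such that $(\phi-\theta\otimes z,\Psi)$ is orthogonal to $C$, hence lies in $C'$. Since $\gamma_0(\phi-\theta\otimes z)=\phi$, we get $y'\in C(0)$. So $C(0)$ is Lagrangian.

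Identify $V$ with $E$ and $U$ with each tangent space of $M$. Let $t$ be the first coordinate on $M$. By (3), $L=C(t)\oplus(\Lambda^2\otimes E)$ is a Lagrangian subbundle, since orthogonality to $\Lambda^2\otimes E$ forces the vector part to vanish. Its projection $b(L)$ has rank $\dim C$ for $t\ne0$, and rank at most $\dim C'<\dim C$ at $t=0$. ∎
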